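\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Proposition}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\Oq}{\mathscr{O}_q(\mathfrak{g})}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nat}{\natural}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
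\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\soc}{soc}

\title[Root vectors and spherical objects]{Root vectors and spherical objects for generalized $q$-Onsager algebras of Kac-Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Artin group of a symmetrizable Kac-Moody algebra acts on the associated generalized $q$-Onsager algebra. We study the root vectors of this algebra, that is, the images of the generators under arbitrary braids. Each of them is determined by its leading term, an element of the dual canonical basis which we compute by an explicit action of the Artin group on the crystal $B(\infty)$. For symmetric Cartan matrices we identify the root vectors with the braid translates of the simple objects in the $2$-Calabi-Yau category of the Dynkin graph. Any two distinct root vectors satisfy a generalized $q$-Dolan-Grady relation, and its least order is the total dimension of the space of morphisms between the two objects. In types $A$, $D$ and $E$ the root vectors are classified by the rigid modules over the preprojective algebra whose endomorphism Lie algebra has index one.
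\end{abstract}

\maketitle

\section{Introduction}

The generalized $q$-Onsager algebras $\Oq$ were introduced by Baseilhac and Belliard \cite{BB}. They are the quantum symmetric pair coideal subalgebras of split type in Kolb's theory \cite{Kolb}, and have one generator $B_i$ for each node of the Dynkin diagram. Explicit defining relations, valid for every symmetrizable generalized Cartan matrix $A=(a_{ij})$, were found by Chen, Lu and Wang \cite{CLW} and by De Clercq \cite{DC}. They were later expressed through $q$-Hermite polynomials in \cite{CKY,KY2}. To recall them, put
\begin{equation}\label{P}
P_m(X,Y)=\prod_{j=-m,\,-m+2,\,\dots,\,m}\left(X-q^jt-q^{-j}t^{-1}\right),\qquad Y=t+t^{-1}.
\end{equation}
For elements $x,y$ of an algebra, let $P_m(x;y)$ be the result of replacing each monomial $X^aY^b$ by $x^ayx^b$. We call $P_m(x;y)=0$ the \emph{$q$-Dolan-Grady relation of order $m$}. For symmetric $A$ and suitably normalized generators, the defining relations are $P_{-a_{ij}}(B_i;B_j)=0$.

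These generators are far from unique, because the Artin group of $A$ acts on $\Oq$ by automorphisms $T_\beta$. This action was proposed by Kolb and Pellegrini \cite{KP} and established in increasing generality in \cite{BKo,WZ,Zhang}. We call the elements $T_\beta(B_j)$ \emph{root vectors}. Those which come from reduced words in the Weyl group are well understood: they yield PBW bases in finite type, and Chen, Lu, Pan, Ruan and Wang \cite{CLPRW} have matched them with Lusztig's root vectors. In finite type, the same paper shows that all root vectors belong to a dual canonical basis. For a general braid, however, the expansion of $T_\beta(B_j)$ involves heavy cancellation. One would like to know its degree, when two root vectors coincide, and which relations hold between them.

In type $A_2$ the answers are topological. There $\Oq$ is the skein algebra of the one-holed torus \cite{BP}, and the root vectors are the non-separating simple closed curves. The purpose of this paper is to show that for an arbitrary symmetric Cartan matrix the role of these curves is played by spherical objects in the sense of Seidel and Thomas \cite{ST}. Let $\D$ be the $2$-Calabi-Yau category of the Dynkin graph, with simple objects $S_i$ and twist functors $\Phi_\beta$. In Theorem \ref{main} we prove the following.
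\begin{enumerate}[(i)]
\item The rule $X=\Phi_\beta(S_j)\mapsto B_X=T_\beta(B_j)$ is a well-defined bijection from the braid translates of the simple objects, up to shift, onto the root vectors.
\item The leading term of $B_X$ is the dual canonical basis element attached to the rigid module $\bigoplus_kH^k(X)$.
\item If $B_X\neq B_Y$, then the least $m$ with $P_m(B_X;B_Y)=0$ is
\[
m=\sum_{k\in\Z}\dim\Hom_\D(X,Y[k]).
\]
\end{enumerate}
The defining relations are the case $X=S_i$, $Y=S_j$ of (iii). We also determine which modules are the total cohomology of a spherical object. By Theorem \ref{frobenius}, they are the rigid modules $M$ for which $\End(M)/\C$ is a Frobenius Lie algebra.

The link between the two sides is Kashiwara's crystal $B(\infty)$. We identify $\Oq$ as a vector space with Lusztig's algebra $\f$, as in \cite{KY1,CLPRW}. The constant term is then a braid invariant trace, for which the dual canonical basis is orthonormal at $q=0$. This allows us to compute the braid action at $q=0$, and integrality and bar invariance recover the leading terms from that computation. The resulting Theorems \ref{leading} and \ref{order} hold for every symmetrizable $A$. In finite type they give piecewise linear coordinates for root vectors, comparable to the Dehn-Thurston coordinates of curves.

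Several ingredients come from earlier work. The compatibility of the operators $T_i$ with Lusztig's automorphisms, which we rederive in the form needed here, is \cite[Theorem A]{CLPRW}. For the $q$-Onsager algebra, $T_i$ was expressed in terms of left and right multiplication by Terwilliger \cite{Ter}. Our operators on $B(\infty)$ are given by Park's formula \cite{Park} for the extended crystal, evaluated on constant sequences, and our use of an invariant form parallels the treatment of bosonic extensions in \cite{KKOP}. The description of a spherical object by its cohomology and its Postnikov invariants is due to Ishii and Uehara \cite{IU}.

Section \ref{sec2} contains the construction of the root vectors. In Section \ref{sec3} we compute their leading terms and the orders of their relations. Section \ref{sec4} treats spherical objects, proves the main theorem and specializes it to finite type.

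\section{Construction of the root vectors}\label{sec2}

Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with simple roots $\alpha_i$, coroots $h_i$, reflections $r_i$ and root lattice $Q$. We order $Q$ by its positive cone $Q^+$. We work over $\K=\Q(q^{1/2})$ and put $\A=\Z[q^{\pm1/2}]$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The sign $\doteq$ denotes equality up to a power of $q^{1/2}$.

\subsection{The dual canonical basis}

Let $\f=\bigoplus_{\nu\in Q^+}\f_\nu$ be the algebra generated by elements $\theta_i$ subject to the quantum Serre relations. The \emph{$i$-weight} of an element of $\f_\nu$ is $\nu(h_i)$. Let $\sigma$ be the linear anti-automorphism fixing all $\theta_i$. Let $x\mapsto\bar x$ be the automorphism which fixes all $\theta_i$ and inverts $q^{1/2}$, and put $\psi(x)=\sigma(\bar x)$.

We write $\ell_i$ and $\rho_i$ for left and right multiplication by $\theta_i$. The skew derivations $\partial_i$ and $\partial_i^*=\sigma\partial_i\sigma$ are determined by $\partial_i(1)=0$ and the first of the relations
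\begin{equation}\label{comm}
\partial_i\ell_j=q_i^{a_{ij}}\ell_j\partial_i+\delta_{ij},\qquad
\partial_i\rho_j=\rho_j\partial_i+\delta_{ij}q_i^{a},\qquad
\partial_i\partial_j^*=\partial_j^*\partial_i,
\end{equation}
which hold on elements of $i$-weight $a$. There is a nondegenerate symmetric $\sigma$-invariant form on $\f$ with $(1,1)=1$ and $(\theta_ix,y)=(x,\partial_iy)$.

Let $\{b^\vee: b\in B(\infty)\}$ be dual to the canonical basis under this form. For $b$ of degree $|b|=\nu=\sum_i\nu_i\alpha_i$ we set $w_i(b)=\nu(h_i)$ and
\[
b^\nat=q^{N(\nu)/2}b^\vee,\qquad N(\nu)=\tfrac12\Big((\nu,\nu)-\sum_i\nu_i(\alpha_i,\alpha_i)\Big).
\]
Let $\f_\A$ be the $\A$-span of the $b^\nat$. We use the usual notation $\tilde e_i,\tilde f_i,\eps_i$ and $\tilde e_i^*,\tilde f_i^*,\eps_i^*$ for the two crystal structures, and write $b_j$ for the element with $b_j^\nat=\theta_j$.

\begin{known}[{\cite[Chapter 14]{Lus}, \cite{Kas}}]\label{facts}
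The following statements hold, and so do their images under $\sigma$.
\begin{enumerate}[(a)]
\item One has $(b^\vee,b'^\vee)\in\delta_{bb'}+q^{-1}\Z[[q^{-1}]]$.
\item The lattice $\f_\A$ is stable under $\sigma$, $\ell_i$ and $\partial_i^n/[n]_{q_i}!$.
\item The kernel of $\partial_i^{n+1}$ is spanned by the $b^\nat$ with $\eps_i(b)\leq n$. If $\eps_i(b)=n$, then $\partial_i^nb^\nat\doteq[n]_{q_i}!\,(\tilde e_i^nb)^\nat$.
\item If $\eps_i^*(b)=0$, then $\eps_i(\tilde f_i^{*n}b)=\max(\eps_i(b),n+w_i(b))$.
\end{enumerate}
\end{known}

Since $\partial_i^n(\theta_i^nu)\doteq[n]_{q_i}!\,u$ for $u\in\ker\partial_i$, parts (b) and (c) give
\begin{equation}\label{split}
\f_\A=\bigoplus_{n\geq0}\theta_i^n(\f_\A\cap\ker\partial_i)=\bigoplus_{n\geq0}(\f_\A\cap\ker\partial_i^*)\theta_i^n.
\end{equation}
Saito's reflection is the bijection
\[
\mathscr{S}_i:\{b:\eps_i(b)=0\}\to\{b:\eps_i^*(b)=0\},\qquad \mathscr{S}_i(b)=\tilde f_i^{\,\eps_i^*(b)-w_i(b)}\,\tilde e_i^{*\,\eps_i^*(b)}b.
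\]
It is induced by Lusztig's automorphism, and therefore has the following property.

\begin{known}[{\cite[Section 3.4]{Saito}, \cite{Lus96}}]\label{saito}
Let $r_{i_1}\cdots r_{i_k}r_j$ be a reduced word and put $w=r_{i_1}\cdots r_{i_k}$. Then $\mathscr{S}_{i_1}\cdots\mathscr{S}_{i_k}(b_j)$ is defined and depends only on $w$ and $j$. It equals $b_l$ if $w\alpha_j=\alpha_l$.
\end{known}

\begin{lemma}\label{reverse}
One has $\psi(b^\nat)=b^\nat$ and $(\sigma b^\nat,b'^\nat)\in\delta_{bb'}+q\Z[[q]]$.
\end{lemma}
\begin{proof}
The pairing of two words of degree $\nu$ is a sum over the matchings of equal letters, in which each crossing of $\theta_i$ with $\theta_j$ contributes $q^{(\alpha_i,\alpha_j)}$. Reversing one word replaces the set of crossings by its complement. Hence
\[
(\sigma x,y)=q^{N(\nu)}\,\overline{(\bar x,\bar y)}\qquad\text{for }x,y\in\f_\nu.
\]
Taking $\bar x=b^\vee$ and $y$ in the canonical basis gives $\psi(b^\vee)=q^{N(\nu)}b^\vee$, which is the first claim. Using this and the $\sigma$-invariance of the form, we obtain $(\sigma b^\nat,b'^\nat)=\overline{(b^\vee,b'^\vee)}$. Now apply Proposition \ref{facts}(a).
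\end{proof}

\subsection{The Fock model}

\begin{definition}
The algebra $\Oq$ is the subalgebra of $U_q(\g)$ generated by the elements $B_i=F_i-c_iE_iK_i^{-1}$, where $c_i=q_i^{-1}(q_i-q_i^{-1})^2$.
\end{definition}

Other nonzero parameters give isomorphic algebras after adjoining square roots. By \cite[Theorem 7.1]{Kolb} and \cite{DC}, the quantum Serre polynomial in $B_i$ and $B_j$ equals a polynomial of lower degree. Consider the operators
\[
X_i=\ell_i+(1-q_i^2)\partial_i,\qquad Y_i=\sigma X_i\sigma=\rho_i+(1-q_i^2)\partial_i^*
\]
on $\f$, and let $\tau:\f\to\K$ be the projection onto degree zero.

\begin{proposition}\label{fock}
The algebra $\Oq$ acts on $\f$ by $B_i\mapsto X_i$, and $x\mapsto x\cdot1$ is a linear bijection $\Oq\to\f$. The resulting product $*$ on $\f$ satisfies $B_i*x=X_ix$ and $x*B_i=Y_ix$, as well as
\begin{equation}\label{trace}
\tau(x*y)=\prod_i(1-q_i^2)^{\nu_i}\,(\sigma x,y)\qquad\text{for }x\in\f_\nu,\ y\in\f.
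\end{equation}
\end{proposition}
\begin{proof}
In $U_q(\g)$ one has
\[
(E_iK_i^{-1})F_j=q_i^{a_{ij}}F_j(E_iK_i^{-1})+\delta_{ij}\,q_i^2\,\frac{1-K_i^{-2}}{q_i-q_i^{-1}}.
\]
Thus $F_i$ and $E_iK_i^{-1}$ preserve the subspace $\f\otimes\K[K_j^{-1}:j\in I]$ of the universal Verma module. After setting all $K_j^{-1}$ to zero, they act as $\ell_i$ and $q_i^2\partial_i/(q_i-q_i^{-1})$. So $B_i$ acts as $X_i$.

A word in the $B_i$ sends $1$ to the same word in the $\theta_i$ plus terms of lower degree. By the defining relations, any set of words which forms a basis of $\f$ spans $\Oq$. This proves bijectivity. By (\ref{comm}), $Y_i$ commutes with every $X_j$, and $Y_i1=X_i1$. So $Y_i$ is right multiplication by $B_i$.

Finally, denote the right-hand side of (\ref{trace}) by $\langle x,y\rangle$. Then $\langle Y_ix,y\rangle=\langle x,X_iy\rangle$, and therefore $\langle x,y\rangle=\langle1,x*y\rangle=\tau(x*y)$.
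\end{proof}

From now on we identify $\Oq$ with $(\f,*)$. Juxtaposition continues to denote the graded product of $\f$.

\subsection{The braid group operators}

In this subsection and in the proofs of Section \ref{sec3} we fix $i\in I$. We drop it from the notation and write $q$ for $q_i$. When needed, $P_m^{(i)}$ denotes the polynomial (\ref{P}) with parameter $q_i$.

Put $R=\ker\partial^*$ and $R'=\ker\partial$. On elements of $i$-weight $a$ define
\[
\sF=\frac{q^{-a/2}\ell-q^{a/2}\rho}{q-q^{-1}},\qquad \sE=q^{1-a/2}\partial.
\]
By (\ref{comm}), these operators preserve $R$ and satisfy $\sE\sF-\sF\sE=[-a]_q$. Up to a scalar, $\sF$ is a twisted derivation, and the algebra $R$ is generated by the elements $\sF^k\theta_j$ with $j\neq i$ \cite[38.1.6]{Lus}. By the Serre relations, $R$ is thus an integrable $U_q(\mathfrak{sl}_2)$-module. Its highest weight vectors are the weight vectors in $R\cap R'$.

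For $u\in R\cap R'$ of $i$-weight $-m$ and $0\leq k\leq m$ we set
\[
u_k=\qb{m}{k}_q^{-1}\frac{\sF^ku}{[k]_q!},\qquad u_k'=\qb{m}{k}_q^{-1}\frac{(\sigma\sF\sigma)^ku}{[k]_q!}.
\]
As $u$ runs through a homogeneous basis of $R\cap R'$, the $u_k$ form a basis of $R$ and the $u_k'$ form a basis of $R'$. We have $\sF u_k=[m-k]_qu_{k+1}$ and $\sE u_k=[k]_qu_{k-1}$. Since $Y=\rho$ on $R$, it follows that
\begin{equation}\label{rec}
Xu_k=q^{2k-m}Yu_k+q^{k-m/2}(q-q^{-1})\big([m-k]_qu_{k+1}-[k]_qu_{k-1}\big).
\end{equation}
The equations with $k<m$ define polynomials $p_k=p_{m,k}$, with $p_0=1$, such that $u_k=p_k(X,Y)u$ and $u_k'=p_k(Y,X)u$. These are dual $q$-Krawtchouk polynomials. We write $g_m=p_{m,m}$ and $\lambda_j=q^jt+q^{-j}t^{-1}$.

\begin{lemma}\label{kraw}
One has $P_m(X,Y)u=0$ and $g_m(X,Y)u_k'=u_{m-k}$. Moreover,
\begin{equation}\label{gauss}
g_m(\lambda_j,\lambda_0)=q^{j^2/2}t^j\qquad\text{for }j=-m,-m+2,\dots,m.
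\end{equation}
\end{lemma}
\begin{proof}
Consider (\ref{rec}) as a system of equations for scalars $p_0,\dots,p_m$, with $X=\lambda_j$ and $Y=\lambda_0$. In terms of $G(z)=\sum_k\qb{m}{k}_qp_kz^k$ and $\zeta=q^{1+m/2}z$ it reads
\[
(1+\zeta q^jt)(1+\zeta q^{-j}t^{-1})\,G(z)=(1+\zeta q^{-m}t)(1+\zeta q^{-m}t^{-1})\,G(q^2z).
\]
With $n_\pm=(m\pm j)/2$, this is solved by
\[
G_j(z;t)=\prod_{s=0}^{n_+-1}\big(1+q^{1-m/2+2s}tz\big)\prod_{s=0}^{n_--1}\big(1+q^{1-m/2+2s}t^{-1}z\big).
\]
Equation (\ref{rec}) for $k=m$ provides a polynomial which annihilates $u$ and has degree $m+1$ in $X$, with constant leading coefficient. We have just seen that it vanishes at the $m+1$ points $(\lambda_j,\lambda_0)$. So it is a multiple of $P_m$ by a scalar.

The top coefficient of $G_j$ gives (\ref{gauss}). Reversing the order of the factors in both products gives
\[
z^mG_j(z^{-1};t)=q^{j^2/2}t^j\,G_{-j}(z;q^jt).
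\]
Hence $p_{m-k}(X,Y)-g_m(X,Y)p_k(Y,X)$ vanishes at all $(\lambda_j,\lambda_0)$, and is divisible by $P_m$.
\end{proof}

In particular we recover the relations $P^{(i)}_{-a_{ij}}(B_i;B_j)=0$. Their leading terms are the quantum Serre polynomials, so they present $\Oq$. Apart from a possible factor $X-Y$, the polynomial $P_m$ is a product of factors
\[
X^2-(q^j+q^{-j})XY+Y^2+(q^j-q^{-j})^2.
\]
Consequently $\Oq$ has an anti-automorphism $\Psi$ which fixes all generators and inverts $q^{1/2}$. For $x\in\f_\nu$, the element $\Psi(x)-\psi(x)$ has components only in degrees less than $\nu$.

By (\ref{split}), $\f=\K[Y]\otimes R$. So every element whose $i$-weights have a fixed parity is annihilated by $P_m(X,Y)$ for all large $m$ of that parity. By (\ref{gauss}), $g_{m+2}\equiv g_m$ modulo $P_m$. The following definition therefore makes sense.

\begin{definition}
The linear map $T_i:\Oq\to\Oq$ acts as $g_m(X,Y)$ on $\ker P_m(X,Y)$, for each $m\in\N$.
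\end{definition}

\begin{proposition}\label{T}
The map $T_i$ is an algebra automorphism with inverse $\sigma T_i\sigma$. It fixes $B_i$, commutes with $\Psi$, preserves $\tau$ and satisfies $T_i(u_k')=u_{m-k}$.
\end{proposition}
\begin{proof}
Let $x\in\ker P_m(X,Y)$ and $y\in\ker P_n(X,Y)$. The linear map from $\K[X,Z,Y]$ to $\Oq$ given by
\[
X^aZ^bY^c\mapsto B_i^{*a}*x*B_i^{*b}*y*B_i^{*c}
\]
kills the ideal generated by $P_m(X,Z)$ and $P_n(Z,Y)$. The quotient by this ideal is free of rank $(m+1)(n+1)$ over $\K[Y]$. Over $\K(t)$ it has the same number of distinct points $(\lambda_{j+l},\lambda_l,\lambda_0)$. So every polynomial vanishing at these points lies in the ideal. This applies to $P_{m+n}(X,Y)$. It also applies to $g_m(X,Z)g_n(Z,Y)-g_{m+n}(X,Y)$, because
\[
q^{j^2/2}(q^lt)^j\cdot q^{l^2/2}t^l=q^{(j+l)^2/2}t^{j+l}.
\]
Thus $T_i$ is multiplicative.

It follows from (\ref{gauss}) that $g_m(X,Y)g_m(Y,X)\equiv1$ and $\overline{g_m}(Y,X)\equiv g_m(X,Y)$ modulo $P_m$. This gives the inverse and the commutation with $\Psi$. The operators $X$ and $Y$ preserve the degree in each $\theta_j$ with $j\neq i$, hence so does $T_i$. The subspace where all these degrees vanish is the subalgebra generated by $B_i$, on which $T_i=g_0=1$. So $\tau\circ T_i=\tau$. The last claim is part of Lemma \ref{kraw}.
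\end{proof}

Up to normalization, the $T_i$ are the operators of \cite{BKo,WZ,Zhang}, as one sees from \cite[Theorem A]{CLPRW}. We will not need this fact.

\begin{definition}
A \emph{root vector} of $\Oq$ is an element $T_\beta(B_j)$, where $j\in I$ and $T_\beta$ is a product of operators $T_i^{\pm1}$.
\end{definition}

\section{Leading terms and relations of the root vectors}\label{sec3}

\subsection{Two invariant lattices}

Let $\A_0\subset\K$ be the local ring at $q^{1/2}=0$, and let $L$ be the $\A_0$-span of the $b^\nat$. We write $x\equiv y$ if $x,y\in L$ have the same value at $q^{1/2}=0$.

\begin{lemma}\label{lattices}
One has $T_i(L)=L$ and $T_i(\f_\A)=\f_\A$. The value at $q^{1/2}=0$ of the matrix of $T_i$ in the basis $(b^\nat)$ is orthogonal.
\end{lemma}
\begin{proof}
By (\ref{trace}) and Lemma \ref{reverse}, the $b^\nat$ are orthonormal at $q^{1/2}=0$ for the form $\tau(x*y)$. A nontrivial sum of squares in $\Q$ is nonzero, so $L=\{x:\tau(x*x)\in\A_0\}$. Since $T_i$ preserves this form, the claims about $L$ follow.

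Next we show that the divided powers of $\sE$ and $\sF$ preserve $\f_\A$. For $\sE$ this is Proposition \ref{facts}(b). The transpose of $\sF$ is $(q^{-a/2}\partial-q^{a/2}\partial^*)/(q-q^{-1})$. By \cite[3.1.6]{Lus} it agrees, up to a power of $q^{1/2}$ on each weight space, with the action of $E_i$ on the Verma module of highest weight zero. The divided powers of $E_i$ preserve the span of the canonical basis in that module. So those of $\sF$ preserve the dual lattice.

Lusztig's symmetry $W$ of the integrable module $R$ is an $\A$-linear combination of products of divided powers, and hence preserves $R\cap\f_\A$. By \cite[5.2.2]{Lus} it is given by
\[
Wu_k=(-1)^kq^{k(m-k+1)}u_{m-k}.
\]
Let $\pi:\f\to R$ be the projection along $\f\theta_i$. It preserves $\f_\A$ by (\ref{split}). Modulo $\f\theta_i$, the operator $\sigma\sF\sigma$ acts on $i$-weight $a$ as $-q^a\sF$. Therefore $\pi(u_k')=(-1)^kq^{-k(m-k+1)}u_k$, and $T_i=W\pi$ on $R'$.

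For $v\in R'$ we have $X(\theta_i^nv)=\theta_i^{n+1}v+(1-q^{2n})\theta_i^{n-1}v$. Thus $\f_\A=\sum_nX^n(R'\cap\f_\A)$ by (\ref{split}). As $T_i$ commutes with $X$, it maps $\f_\A$ into itself. So does $T_i^{-1}=\sigma T_i\sigma$.
\end{proof}

\subsection{The action on the crystal}

\begin{definition}
For $b\in B(\infty)$ with $\eps_i(b)=n$ we put
\begin{equation}\label{t}
\mathsf{t}_i(b)=\tilde f_i^{*n}\,\mathscr{S}_i(\tilde e_i^{\,n}b).
\end{equation}
\end{definition}

\begin{proposition}\label{crystal}
For every $b$ one has $T_i(b^\nat)\equiv(\mathsf{t}_ib)^\nat$. Equality holds if $\eps_i(b)=0$.
\end{proposition}
\begin{proof}
First let $\eps_i(b)=0$. The map $\psi$ preserves $R\cap R'$ and commutes with $\sF$ and $\sigma\sF\sigma$. So it commutes with the map $T_i:R'\to R$ given by $u_k'\mapsto u_{m-k}$. By Lemma \ref{lattices}, the coefficients of $T_i(b^\nat)$ are then bar invariant elements of $\Z[q^{1/2}]$. They are thus integers, and their squares add up to $1$. Hence $T_i(b^\nat)=\pm b'^\nat$ for some $b'$.

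Put $a=w_i(b)$, $k=\eps_i^*(b)$ and $c=\tilde e_i^{*k}b$. Write $b^\nat=\sum_l(v^l)'_l$, where $v^l\in R\cap R'$ has $i$-weight $a-2l$. We have $\partial^{*l}(v^l)'_l\doteq[l]_q!\,v^l$. So Proposition \ref{facts}(c) gives $v^l=0$ for $l>k$ and $v^k\doteq c^\nat$. Now $T_i(b^\nat)=\sum_l(v^l)_{l-a}$, whence
\[
\partial^{k-a}T_i(b^\nat)\doteq[k-a]_q!\,c^\nat,\qquad\partial^{k-a+1}T_i(b^\nat)=0.
\]
By Proposition \ref{facts}(c) again, the sign is positive and $b'=\tilde f_i^{k-a}c=\mathscr{S}_i(b)$.

Now let $\eps_i(b)=n$ be arbitrary. Modulo $\ker\partial^n$ we have $b^\nat\doteq X^n(\tilde e_i^nb)^\nat$. For a weight vector $v\in R$, equation (\ref{rec}) gives $X^nv\doteq v\theta_i^n$ modulo $\ker\partial^{*n}$. Consequently $T_i$ maps $\ker\partial^{n+1}=\sum_{l\leq n}X^lR'$ onto $\ker\partial^{*(n+1)}=\sum_{l\leq n}X^lR$, and
\[
T_i(b^\nat)\doteq(\mathscr{S}_i\tilde e_i^nb)^\nat\,\theta_i^n\doteq(\mathsf{t}_ib)^\nat\quad\text{modulo }\ker\partial^{*n}.
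\]
All these kernels are spanned by basis elements, and $T_i(L)=L$. So the implied power of $q^{1/2}$ is $1$. By orthogonality, the remaining coefficients vanish at $q^{1/2}=0$.
\end{proof}

\begin{corollary}
The $T_i$ satisfy the braid relations. Hence the $\mathsf{t}_i$ define an action $\beta\mapsto\mathsf{t}_\beta$ of the Artin group of $A$ on $B(\infty)$.
\end{corollary}
\begin{proof}
Suppose that $r_ir_j$ has finite order $h$, and apply the two alternating products of $h$ operators $T_i,T_j$ to $B_k$. If $k\neq i,j$, the results agree by Propositions \ref{saito} and \ref{crystal}. Let $k\in\{i,j\}$, and let $-\alpha_l$ be the image of $\alpha_k$ under the longest element of $\langle r_i,r_j\rangle$. In one product, the first operator applied fixes $B_k$ and the other $h-1$ send it to $B_l$. In the other, the first $h-1$ operators send $B_k$ to $B_l$ and the last one fixes $B_l$.
\end{proof}

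\begin{theorem}\label{leading}
Let $\beta$ be any braid, let $j\in I$ and put $b=\mathsf{t}_\beta(b_j)$. Then
\[
T_\beta(B_j)\in b^\nat+\sum_{|b'|<|b|}q^{1/2}\Z[q^{1/2}]\,b'^\nat.
\]
Moreover, $T_\beta(B_j)=T_\gamma(B_k)$ if and only if $\mathsf{t}_\beta(b_j)=\mathsf{t}_\gamma(b_k)$.
\end{theorem}
\begin{proof}
Let $x\in\f_\A\cap L$ be nonzero and fixed by $\Psi$, and let $\nu$ be a maximal degree in which it has a nonzero component. This component is fixed by $\psi$, so its coefficients are integers. It thus equals the component of degree $\nu$ of the value of $x$ at $q^{1/2}=0$.

By Proposition \ref{T} and Lemma \ref{lattices}, this applies to $x=T_\beta(B_j)$, and $x\equiv b^\nat$ by Proposition \ref{crystal}. So $|b|$ is the only maximal degree, which proves the first claim. It also applies to the difference of two root vectors, and shows that this difference vanishes if it does so at $q^{1/2}=0$.
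\end{proof}

We call $b$ the \emph{label} of the root vector.

\subsection{The orders of the $q$-Dolan-Grady relations}

\begin{theorem}\label{order}
Let $x$ be a root vector with label $b$. Then the least $m$ for which $P_m^{(i)}(B_i;x)=0$ is
\[
d_i(b)=2\max\big(\eps_i(b),\eps_i^*(b)\big)-w_i(b).
\]
\end{theorem}
\begin{proof}
We compute in two ways the growth of $\deg_iT_i^N(x)$ as $N\to\infty$, where $\deg_i$ is the degree in $\theta_i$.

Each $T_j$ permutes the homogeneous components for the grading by $Q/2Q$. So the $i$-weights of $x$ have a fixed parity, and a least $m$ exists. The elements $T_i^N(x)$ lie in $\K[Y]\otimes R_0$ for a finite-dimensional submodule $R_0\subset R$. On this space, $\deg_i$ differs from the degree in $Y$ by a bounded amount. Over $\K(t)$ we may write $x=\sum_jx_j$ with $Xx_j=\lambda_jx_j$. The substitution $t\mapsto t^{-1}$ exchanges $x_j$ and $x_{-j}$, so $x_m\neq0$ by minimality. Taking the order of the pole of $T_i^N(x)=\sum_jq^{Nj^2/2}t^{Nj}x_j$ at $t=\infty$, we find
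\begin{equation}\label{growth}
\deg_iT_i^N(x)=Nm+O(1).
\end{equation}

For the second computation, consider any $b$ and put $n=\eps_i(b)$, $w=w_i(b)$ and $k=\eps_i^*(\tilde e_i^nb)$. By (\ref{t}) and Proposition \ref{facts}(d) we have $\eps_i^*(b)=\max(k,w-n)$ and
\[
w_i(\mathsf{t}_ib)=4n-w,\qquad\eps_i^*(\mathsf{t}_ib)=n,\qquad\eps_i(\mathsf{t}_ib)=\max(k+2n-w,\,3n-w).
\]
Hence both $d_i(b)$ and $d_i(\mathsf{t}_ib)$ equal $d=\max(|2n-w|,\,2k-w)$.

Now let $a_N=2\eps_i(\mathsf{t}_i^Nb)-w_i(\mathsf{t}_i^Nb)$. The same formulae give
\[
|\mathsf{t}_i^{N+1}b|=|\mathsf{t}_i^Nb|+a_N\alpha_i,\qquad\max(a_{N+1},-a_N)=d.
\]
If $d=0$, then all $a_N$ vanish. If $d>0$, the $a_N$ cannot all equal $-d$, since degrees lie in $Q^+$. As soon as one of them exceeds $-d$, all later ones equal $d$. In both cases Theorem \ref{leading} yields $\deg_iT_i^N(x)=Nd+O(1)$. Comparison with (\ref{growth}) gives $m=d$.
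\end{proof}

\section{Spherical objects}\label{sec4}

From now on $A$ is symmetric and $q_i=q$ for all $i$.

\subsection{Preprojective algebras}

Let $\Gamma$ be the graph with $-a_{ij}$ edges between $i$ and $j$. Embed it as a full subgraph in a connected loop-free graph which is not of Dynkin type, and let $\Lambda$ be the complex preprojective algebra of the latter. Let $\D$ be the full subcategory of the derived category of $\Lambda$ formed by the complexes $X$ whose total cohomology $H(X)=\bigoplus_kH^k(X)$ is a finite iterated extension of the vertex simple modules $S_i$ with $i\in I$. The word \emph{module} will mean an object of $\D$ in degree zero, that is, a nilpotent representation of the preprojective algebra of $\Gamma$.

The algebra $\Lambda$ has global dimension $2$, and $\D$ is $2$-Calabi-Yau; see \cite{BIRS,BKT}. We put $\hom^\bullet(X,Y)=\sum_k\dim\Hom(X,Y[k])$. An object $X$ is \emph{spherical} if $\hom^\bullet(X,X)=2$. The twist $\Phi_i$ is the autoequivalence \cite{ST} which fits into triangles
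\[
\operatorname{RHom}(S_i,X)\otimes S_i\to X\to\Phi_i(X).
\]
It satisfies $\Phi_i(S_i)=S_i[-1]$. We write $\Phi_\beta$ for the product of twists along a braid word $\beta$, and call the shifts of the objects $\Phi_\beta(S_j)$ \emph{reachable}.

For a module $M$, let $\hd_iM$ and $\soc_iM$ be the $S_i$-isotypic parts of its head and socle, and put $M^{(i)}=\ker(M\to\hd_iM)$. Note that $\hd_iM^{(i)}=0$. If $\hd_iM=0$, then $\Phi_i(M)$ is a module with $\soc_i\Phi_i(M)=0$. It is the image of $M$ under the reflection functor of \cite{BKa,BKT}.

\begin{known}[{\cite{KS}, \cite[Section 5.2]{BKa}, \cite[Section 5.5]{BKT}}]\label{geom}
There is a bijection $b\mapsto Z_b$ from $B(\infty)$ onto the set of irreducible components of the varieties of modules, such that a general $M\in Z_b$ has the following properties.
\begin{enumerate}[(a)]
\item Its dimension vector is $|b|$, and $\dim\hd_iM=\eps_i(b)$ and $\dim\soc_iM=\eps_i^*(b)$.
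\item The modules $M^{(i)}$ and $M/\soc_iM$ are general in the components labelled by $\tilde e_i^{\,\eps_i(b)}b$ and $\tilde e_i^{*\,\eps_i^*(b)}b$ respectively.
\item If $\eps_i(b)=0$, then $\Phi_i(M)$ is general in $Z_{\mathscr{S}_i(b)}$.
\end{enumerate}
\end{known}

A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. Its orbit is then dense in a component, whose label we denote by $b(M)$. We will also use Crawley-Boevey's formula \cite{CB}: the Euler form of two modules is the Cartan pairing of their dimension vectors.

\subsection{The cohomology of a spherical object}

We follow \cite[Section 3]{IU}, where only homological dimension $2$ is used. Let $X\in\D$ and $M=H(X)$. Since $\Ext^p$ vanishes for $p\geq3$, one has
\[
\Hom\big(H^k(X)[-k],(\tau_{<k}X)[1]\big)=\Ext^2\big(H^k(X),H^{k-1}(X)\big),
\]
where $\tau_{<k}$ denotes truncation. By induction on the number of cohomology modules, $X$ is determined by the graded module $M$ and its Postnikov invariants in these spaces, and all choices occur. By Serre duality, the invariants together form a linear form $\delta_X$ on the graded algebra $\End(M)$ which vanishes outside degree $1$.

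Let $Y$ be a second object and $N=H(Y)$. The spectral sequence from $\Ext^\bullet(M,N)$ to $\bigoplus_k\Hom(X,Y[k])$ has a single nontrivial differential $\Hom(M,N)\to\Ext^2(M,N)$, namely the graded commutator with the Postnikov invariants. Its signs disappear on multiplying each component $H^k(X)\to H^{k+n}(Y)$ by $(-1)^{kn}$. Hence
\begin{equation}\label{ss}
\hom^\bullet(X,Y)=\dim\Ext^\bullet(M,N)-2\operatorname{rank}\omega,\qquad\omega(f,g)=\delta_Y(fg)-\delta_X(gf),
\end{equation}
where $\omega$ is a pairing between $\Hom(M,N)$ and $\Hom(N,M)$.

For $\delta\in\End(M)^*$ let
\[
\mathfrak{z}(\delta)=\{f\in\End(M):\delta([f,g])=0\text{ for all }g\in\End(M)\}.
\]
The \emph{index} of the Lie algebra $\End(M)$ is the least value of $\dim\mathfrak{z}(\delta)$. Since $\mathfrak{z}(\delta)$ contains the scalars, the index is at least $1$ for $M\neq0$. Equality means that $\End(M)/\C$ is a Frobenius Lie algebra.

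\begin{theorem}\label{frobenius}
The map $X\mapsto H(X)$ is a bijection from the spherical objects of $\D$, up to isomorphism and shift, onto the isomorphism classes of rigid modules $M$ for which $\End(M)$ has index $1$.
\end{theorem}
\begin{proof}
By (\ref{ss}) we have $\hom^\bullet(X,X)=\dim\Ext^1(M,M)+2\dim\mathfrak{z}(\delta_X)$. So $X$ is spherical if and only if $M$ is rigid and $\mathfrak{z}(\delta_X)=\C$.

Conversely, let $M$ be rigid and $\mathfrak{z}(\delta)=\C$. After subtracting a multiple of the trace we may assume that $\delta(1)=0$. The tangent space to the orbit of $\delta$ under $\operatorname{Aut}(M)$ is the annihilator of $\mathfrak{z}(\delta)$. The orbit is therefore open in the hyperplane of forms vanishing at $1$. In particular there is an $h\in\End(M)$, unique up to adding a scalar, with
\[
\delta([h,g])=\delta(g)\qquad\text{for all }g\in\End(M).
\]
This is the principal element of \cite{Ooms,GG}. Its nilpotent part annihilates the eigenvector $\delta$, so it lies in $\mathfrak{z}(\delta)$ and vanishes. Thus $M=\bigoplus_aM_a$ is the sum of the eigenspaces of $h$, and $\delta$ vanishes on $\Hom(M_a,M_{a'})$ unless $a'=a+1$. The projection onto the sum of the $M_a$ with $a$ in a given coset of $\Z$ lies in $\mathfrak{z}(\delta)$, so only one coset occurs. We obtain a $\Z$-grading of $M$ for which $\delta$ is supported in degree $1$. The corresponding object is spherical.

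Finally, let $X$ and $X'$ be spherical with the same total cohomology $M$. The forms $\delta_X$ and $\delta_{X'}$ have open orbits in the same hyperplane, so we may assume that they are equal. Both grading operators are then principal elements, and differ by a scalar. Hence $X'$ is a shift of $X$.
\end{proof}

For spherical $X$ we abbreviate $b(H(X))$ to $b(X)$.

\begin{lemma}\label{twist}
For every spherical object $X$ one has $b(\Phi_iX)=\mathsf{t}_i\,b(X)$.
\end{lemma}
\begin{proof}
Write $H^k=H^k(X)$. Refining the filtration by truncations, we see that $X$ has a finite filtration with successive cones
\[
\dots,\quad (H^k)^{(i)}[-k],\quad(\hd_iH^k)[-k],\quad(H^{k+1})^{(i)}[-k-1],\quad\dots
\]
Thus $\Phi_iX$ has a filtration with successive cones
\[
\dots,\quad\Phi_i\big((H^k)^{(i)}\big)[-k],\quad(\hd_iH^k)[-k-1],\quad\Phi_i\big((H^{k+1})^{(i)}\big)[-k-1],\quad\dots
\]
These are modules placed in weakly increasing degrees, so all connecting maps in cohomology vanish. With $M=H(X)$ and $M'=H(\Phi_iX)$ we obtain an exact sequence
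\[
0\to\hd_iM\to M'\to\Phi_i(M^{(i)})\to0.
\]
The last term has trivial $i$-socle, so the first term is $\soc_iM'$.

Put $b=b(M)$, $b'=b(M')$ and $n=\eps_i(b)$. Both $M$ and $M'$ have dense orbits, so Proposition \ref{geom} applies to them. It gives $\eps_i^*(b')=n$. It also shows that the general points of the components labelled by $\tilde e_i^{*n}b'$ and $\mathscr{S}_i(\tilde e_i^nb)$ are both isomorphic to $\Phi_i(M^{(i)})$. These labels therefore coincide, and $b'=\mathsf{t}_i(b)$.
\end{proof}

\begin{lemma}\label{hom}
If $Y$ is spherical and not a shift of $S_i$, then $\hom^\bullet(S_i,Y)=d_i(b(Y))$.
\end{lemma}
\begin{proof}
Put $N=H(Y)$, and let $\eps,\eps^*,w$ be the values of $\eps_i,\eps_i^*,w_i$ at $b(Y)$. Here the pairing in (\ref{ss}) is $\omega(f,g)=\delta_Y(fg)$, on spaces of dimensions $\eps^*$ and $\eps$.

Suppose that its rank is less than $\min(\eps,\eps^*)$. Then there are nonzero maps $f:S_i\to N$ and $g:N\to S_i$ in its left and right kernels. For every $e\in\End(N)$ we have
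\[
\delta_Y([fg,e])=\omega(f,ge)-\omega(ef,g)=0.
\]
So the nonzero map $fg$ is a scalar. This forces $N\cong S_i$, which was excluded.

By Crawley-Boevey's formula, $\dim\Ext^\bullet(S_i,N)=2\eps+2\eps^*-w$. Subtracting $2\min(\eps,\eps^*)$ gives the result.
\end{proof}

\subsection{Root vectors as spherical objects}

\begin{theorem}\label{main}
Let $A$ be any symmetric generalized Cartan matrix.
\begin{enumerate}[(i)]
\item The rule $\Phi_\beta(S_j)\mapsto T_\beta(B_j)$ defines a bijection $X\mapsto B_X$ from the reachable spherical objects, up to isomorphism and shift, onto the root vectors of $\Oq$.
\item The leading term of $B_X$ is $b(X)^\nat$. In particular, the degree of $B_X$ is the dimension vector of $H(X)$.
\item If $B_X\neq B_Y$, then $P_m(B_X;B_Y)=0$ holds for $m=\hom^\bullet(X,Y)$ and for no smaller $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{twist} we have $b(\Phi_\beta S_j)=\mathsf{t}_\beta(b_j)$, which is the label of $T_\beta(B_j)$. Two root vectors are equal exactly when their labels are, by Theorem \ref{leading}. Two spherical objects agree up to shift exactly when their labels do, by Theorem \ref{frobenius}. This proves (i) and (ii).

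For (iii), write $X=\Phi_\beta(S_i)$. After applying $\Phi_\beta^{-1}$ and $T_\beta^{-1}$ we may assume that $X=S_i$. The claim then follows from Theorem \ref{order} and Lemma \ref{hom}.
\end{proof}

\begin{corollary}\leavevmode
\begin{enumerate}[(a)]
\item Two distinct root vectors $B_X$ and $B_Y$ commute if and only if $\hom^\bullet(X,Y)=0$.
\item One has $T_\beta=\mathrm{id}$ if and only if $\Phi_\beta$ sends each $S_j$ to a shift of itself.
\item Let $X_1,\dots,X_r$ be reachable spherical objects, distinct up to shift. Let $\g'$ be the Kac-Moody algebra whose Cartan matrix has off-diagonal entries $-\hom^\bullet(X_k,X_l)$. Then $B_k\mapsto B_{X_k}$ defines a homomorphism $\mathscr{O}_q(\g')\to\Oq$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is the case $m=0$ of Theorem \ref{main}(iii), and (b) follows from Theorem \ref{main}(i). For (c), Theorem \ref{main}(iii) verifies the defining relations of $\mathscr{O}_q(\g')$.
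\end{proof}

\subsection{The finite types}

In types $A$, $D$ and $E$ every spherical object is reachable, by a theorem of Bapat, Deopurkar and Licata \cite{BDL}; see \cite{IU} for type $A$. Theorems \ref{frobenius} and \ref{main} then give a classification in which braids no longer appear.

\begin{corollary}\label{ade}
Let $\g$ be of type $A$, $D$ or $E$. An element $b^\nat$ is the leading term of a root vector of $\Oq$ if and only if $Z_b$ contains a rigid module whose endomorphism Lie algebra has index $1$. This root vector is unique.
\end{corollary}

\begin{remark}
In finite type, (\ref{t}) has a simple form in Lusztig's coordinates. Suppose that $b$ has Lusztig datum $(n_1,\dots,n_N)$ for a reduced word $(i_1,\dots,i_N)$ of the longest element $w_0$. Then $\mathsf{t}_{i_1}(b)$ has datum $(n_2,\dots,n_N,n_1)$ for the word $(i_2,\dots,i_N,i_1^*)$, where $\alpha_{i_1^*}=-w_0\alpha_{i_1}$. Together with Lusztig's transition maps, this describes the braid action on root vectors by piecewise linear maps of $\N^N$. For the word $(1,2,1)$ in type $A_2$ one finds
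\[
\mathsf{t}_1(n_1,n_2,n_3)=(n_1+n_3-p,\ p,\ n_2+n_3-p),\qquad p=\min(n_1,n_2).
\]
\end{remark}

\begin{remark}
In type $A_2$, let $P$ be the two-dimensional module with head $S_1$ and socle $S_2$. The module $S_1^{\oplus k}\oplus P^{\oplus l}$ is rigid. Its endomorphism algebra is the parabolic subalgebra of $\mathfrak{gl}_{k+l}$ with blocks of sizes $k$ and $l$, which has index $\gcd(k,l)$ \cite{DK}. So it gives a root vector precisely when $k$ and $l$ are coprime, as for simple closed curves on a torus. Its label has $d_1=l$. Thus $q$-Dolan-Grady relations of every order occur as sharp relations already in type $A_2$.
\end{remark}

\begin{remark}
Outside finite type we have not shown that all spherical objects are reachable. There the condition of Corollary \ref{ade} is only proved to be necessary. We have also not determined whether every automorphism of $\Oq$ permutes the root vectors up to sign, which would be the main step towards a description of the full automorphism group.
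\end{remark}

\end{document}
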